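\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\SNA}{\operatorname{SNA}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\lipnorm}[1]{\norm{#1}_L}
\newcommand{\lipfree}[1]{\mathcal{F}({#1})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

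\begin{document}

\title[Density of strongly norm attaining Lipschitz maps]{A metric characterisation of the density of strongly norm attaining Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise, by a condition on finite chains of points, the complete metric spaces $M$ for which the strongly norm attaining Lipschitz maps from $M$ into a Banach space $Y\neq\{0\}$ are dense. The condition does not involve $Y$, so density for real-valued functions implies density for every range space. We also show that it implies the density of the absolutely strongly exposing maps. Consequently, the Lipschitz-free space over such an $M$ has Lindenstrauss' property A, and its unit ball is the closed convex hull of its strongly exposed points. No compactness or separability is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a complete metric space with a base point $0$ and at least one more point, and let $Y$ be a real Banach space. The Lipschitz maps $T:M\longrightarrow Y$ with $T(0)=0$ form a Banach space $\Lip_0(M,Y)$, whose norm $\lipnorm{T}$ is the best Lipschitz constant of $T$. We omit $Y$ when $Y=\RR$. The evaluations $\delta_x$, $x\in M$, span a dense subspace of a predual $\lipfree{M}$ of $\Lip_0(M)$, known as the \emph{Lipschitz-free space} over $M$. Its norm-one elements
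$$m_{x,y}:=\frac{\delta_x-\delta_y}{d(x,y)},\qquad x\neq y,$$
are called \emph{molecules}. As usual, we identify $\Lip_0(M,Y)$ isometrically with the space of bounded operators from $\lipfree{M}$ to $Y$; see \cite{Godefroy,Weaver}.

A map $T\in\Lip_0(M,Y)$ \emph{strongly attains its norm} if $\norm{T(x)-T(y)}=\lipnorm{T}d(x,y)$ for some $x\neq y$. We write $\SNA(M,Y)$ for the set of these maps. The problem of deciding for which $M$ and $Y$ this set is dense in $\Lip_0(M,Y)$ goes back to Godefroy's survey \cite{Godefroy} and to Kadets, Mart\'in and Soloviova \cite{KMS}. Density holds for every $Y$ when $\lipfree{M}$ has the Radon-Nikod\'ym property \cite{GPPR}, that is, when $M$ is purely 1-unrectifiable \cite{AGPP}. It fails for geodesic spaces \cite{KMS}, for length spaces and closed subsets of $\RR$ of positive measure \cite{CCGMR}, and for the Euclidean circle \cite{CGMR}. On the other hand, it holds for certain compact spaces that contain a segment \cite{CGMR}. As recorded recently in \cite{Choi}, no characterisation was known, even for $Y=\RR$.

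The role of the range space was also unclear. Density for one $Y\neq\{0\}$ implies density for $\RR$, but to our knowledge the converse had only been obtained under additional hypotheses; see \cite{CGMR,CM,JMR}. The linear theory gives reason for caution here, since the Bishop-Phelps theorem does not extend to operators \cite{Lindenstrauss}. A related question is whether density forces the unit ball of $\lipfree{M}$ to be the closed convex hull of its strongly exposed points. This was proved in \cite{CGMR} for boundedly compact $M$.

The purpose of this paper is to settle these three questions. We prove in Theorem \ref{th:main} that, whatever $Y\neq\{0\}$ is, $\SNA(M,Y)$ is dense exactly when $M$ has the following property: for every $\eps>0$ and every metric $\rho\neq d$ with $d\leq\rho\leq(1+\eps)d$, there are points with $\rho(x,y)>d(x,y)$ such that
\begin{equation}\label{eq:stable}
\sum_{i=1}^n\rho(z_{i-1},z_i)-\rho(x,y)\leq(1+2\eps)\left(\sum_{i=1}^n d(z_{i-1},z_i)-d(x,y)\right)
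\end{equation}
for all $z_0,\ldots,z_n\in M$ with $z_0=x$ and $z_n=y$. We also prove that the absolutely strongly exposing maps are dense in that case.

Our starting point is the method used by Aliaga and Rueda Zoca \cite{ARZ} to study convex series of molecules and the differentiability of the norm of $\lipfree{M}$. They regard the search for a norming function as a system of difference inequalities, test its solvability on finite cycles, and solve it by an infimum over chains. In Section \ref{sec:condition} we apply this method with the \emph{perturbation} of a given map as the unknown. The resulting system is scalar for every $Y$, and \eqref{eq:stable} is its solvability condition.

Most of the work goes into the necessity of the condition. In Section \ref{sec:scalar} we show that a metric $\rho$ which violates it can be replaced by one that comes from a single real-valued function, and that this function is far from $\SNA(M)$. Section \ref{sec:main} contains the characterisation and its consequences, including some new examples. For instance, density holds on the Euclidean product of $[0,1]$ and the ternary Cantor set, and it fails on the Heisenberg group with the Kor\'anyi metric. We close with some remarks and questions in Section \ref{sec:open}.

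\textbf{Notation:}
A \emph{chain} from $x$ to $y$ in a set $X$ is a finite sequence $C=(z_0,\ldots,z_n)$ in $X$ with $z_0=x$ and $z_n=y$. Its \emph{steps} are the pairs $(z_{i-1},z_i)$. A \emph{refinement} of $C$ is obtained by replacing each step with a chain that has the same endpoints. If $\beta:X\times X\longrightarrow[0,\infty)$ is symmetric and vanishes on the diagonal, we put
$$\beta(C):=\sum_{i=1}^n\beta(z_{i-1},z_i),\qquad \beta^*(x,y):=\inf\set{\beta(C): C\text{ is a chain from $x$ to $y$}}.$$
Then $\beta^*$ is a pseudometric and $\beta^*\leq\beta$. The Lebesgue measure of $K\subset\RR$ is $\abs{K}$. If $K$ is compact, its \emph{gaps} are the bounded components of $\RR\setminus K$. For $g\in\Lip_0(M)$ and $e\in Y$, we write $g\otimes e$ for the map $u\mapsto g(u)e$.

An operator $T$ on a Banach space $X$ is \emph{absolutely strongly exposing} \cite{Bourgain} if there is $\mu\in S_X$ such that $\min\set{\norm{\mu_n-\mu},\norm{\mu_n+\mu}}\to0$ whenever $\mu_n\in B_X$ and $\norm{T\mu_n}\to\norm{T}$. Then $T$ attains its norm at $\mu$, which is a strongly exposed point of $B_X$. See \cite{CJ,JMR} for this notion in the Lipschitz setting. By \cite[Theorem 5.4]{GPR} (see also \cite[Chapter 3]{Weaver}), the strongly exposed points of $B_{\lipfree{M}}$ are the molecules $m_{x,y}$ for which there is $R>0$ with
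\begin{equation}\label{eq:exposed}
\min\set{d(x,z),d(z,y)}\leq R\,\big(d(x,z)+d(z,y)-d(x,y)\big)\quad\text{for all }z\in M.
\end{equation}

\section{A metric condition for strong norm attainment}\label{sec:condition}

We begin with the form of \cite[Lemma 2.2]{ARZ} that we need. The construction behind it is familiar from the theory of cyclical monotonicity \cite{Rockafellar}.

\begin{lemma}\label{lm:potential}
Let $\beta:M\times M\longrightarrow[0,\infty)$ be symmetric and vanish on the diagonal, and let $x,y\in M$. There is $g:M\longrightarrow\RR$ such that $g(0)=0$,
$$g(u)-g(v)\leq\beta(u,v)\ \text{ for all }u,v\in M,\qquad\text{and}\qquad g(x)-g(y)=\beta(x,y)$$
if and only if $\beta^*(x,y)=\beta(x,y)$.
\end{lemma}

\begin{proof}
Given $g$, adding its inequalities along a chain $C$ from $x$ to $y$ gives $\beta(x,y)\leq\beta(C)$. For the converse, take $g(u)=\beta^*(u,y)-\beta^*(0,y)$.
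\end{proof}

\begin{definition*}
Let $\eps>0$. An \emph{$\eps$-stretching} of $M$ is a metric $\rho\neq d$ on $M$ such that $d\leq\rho\leq(1+\eps)d$. We regard $\eps$ as part of the data of a stretching, and we always write
$$w:=(1+2\eps)d-\rho,\qquad\text{so that}\qquad \eps d\leq w\leq2\eps d .$$
A pair $(x,y)$ is \emph{stable} for $\rho$ if $\rho(x,y)>d(x,y)$ and $w^*(x,y)=w(x,y)$.
\end{definition*}

The equality $w^*(x,y)=w(x,y)$ is a restatement of \eqref{eq:stable}. Its relevance comes from the next result.

\begin{proposition}\label{pr:perturb}
Let $T\in\Lip_0(M,Y)$ have norm one and let $\eps>0$. Then
$$\rho(u,v):=\max\set{d(u,v),(1+\eps)\norm{T(u)-T(v)}}$$
is an $\eps$-stretching. If $(x,y)$ is stable for $\rho$, then there is $S\in\Lip_0(M,Y)$ with $\lipnorm{S-T}\leq3\eps$ and $\lipnorm{S}=\norm{S(m_{x,y})}=1+2\eps$.
\end{proposition}

\begin{proof}
The first assertion holds because $\lipnorm{T}=1$. Let $g$ be given by Lemma \ref{lm:potential} for $\beta=w$, and note that $\lipnorm{g}\leq2\eps$. Since $\rho(x,y)>d(x,y)$, we have $(1+\eps)(T(x)-T(y))=\rho(x,y)e$ for some $e\in S_Y$. Put $S=(1+\eps)T+g\otimes e$. Then $\lipnorm{S-T}\leq 3\eps$ and
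$$\norm{S(u)-S(v)}\leq\rho(u,v)+w(u,v)=(1+2\eps)d(u,v)$$
for all $u,v\in M$, with equality for $(u,v)=(x,y)$.
\end{proof}

Our next task is to understand what may prevent stable pairs from existing. Given an $\eps$-stretching $\rho$ and $\delta>0$, we switch off the stretching on long steps by setting
$$\rho_\delta(u,v):=\begin{cases}\rho(u,v)&\text{if }d(u,v)<\delta,\\ d(u,v)&\text{if }d(u,v)\geq\delta,\end{cases}\qquad w_\delta:=(1+2\eps)d-\rho_\delta .$$
Thus $w\leq w_\delta\leq 2\eps d$, and $w_\delta$ increases as $\delta$ decreases.

\begin{definition*}
The stretching $\rho$ is \emph{diffuse} if $w_\delta^*\leq w$ for every $\delta>0$.
\end{definition*}

One may think of $w=2\eps d-(\rho-d)$ as the price of a step after a discount $\rho-d$. The stretching is diffuse when a traveller loses nothing if the discount is only granted on very short steps. Note that $w^*_\delta(x,y)\leq w(x,y)$ is automatic when $\rho(x,y)=d(x,y)$.

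The following proof uses successive refinements, in the spirit of Menger's construction of geodesics.

\begin{proposition}\label{pr:stable}
A stretching that is not diffuse has a stable pair $(x,y)$ such that $m_{x,y}$ is a strongly exposed point of $B_{\lipfree{M}}$.
\end{proposition}

\begin{proof}
Choose $x_0,y_0\in M$ and $\delta,\alpha>0$ with $w_\delta^*(x_0,y_0)>w(x_0,y_0)+3\alpha$. Take $\eta>0$ with $\eta\, w(x_0,y_0)^2\leq\alpha$, and let
$$\psi(t)=t+\eta t^2,\qquad W=\psi\circ w .$$
The function $W$ is continuous on $M\times M$. So is $W^*$, being a pseudometric dominated by $W$.

Start with $C_0=(x_0,y_0)$. Replacing each step by an almost optimal chain, choose inductively a refinement $C_n$ of $C_{n-1}$ such that $W(C_n)\leq W^*(C_{n-1})+2^{-n}\alpha$. Since $W^*(C_{n-1})$ is at most $W(C_{n-1})$ and at most $W^*(C_n)$, we obtain
\begin{equation}\label{eq:refine}
w(C_n)\leq W(C_n)\leq w(x_0,y_0)+2\alpha,\qquad W(C_n)-W^*(C_n)\leq2^{-n}\alpha .
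\end{equation}
In particular $d(C_n)\leq D:=(w(x_0,y_0)+2\alpha)/\eps$. It follows that the set of all points of these chains is totally bounded: a finite $r$-separated subset lies in a single $C_n$, so it has at most $1+D/r$ elements.

By \eqref{eq:refine} we have $w_\delta(C_n)-w(C_n)>\alpha$. This difference is the sum of $\rho-d$ over the steps of length at least $\delta$, and there are at most $D/\delta$ such steps. Hence some step $(u_n,v_n)$ of $C_n$ satisfies $(\rho-d)(u_n,v_n)\geq\alpha\delta/D$. It also satisfies $(W-W^*)(u_n,v_n)\leq2^{-n}\alpha$ by \eqref{eq:refine}. As $M$ is complete, a subsequence of these steps converges to a pair $(x,y)$ with
$$\rho(x,y)>d(x,y),\qquad W(x,y)=W^*(x,y).$$
The function $\psi$ is superadditive on $[0,\infty)$, so $\psi(w(x,y))\leq W(C)\leq\psi(w(C))$ for every chain $C$ from $x$ to $y$. Since $\psi$ is strictly increasing, $(x,y)$ is stable.

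It remains to check \eqref{eq:exposed}. Fix $z\in M$ and write
$$r=\min\set{d(x,z),d(z,y)},\qquad q=d(x,z)+d(z,y)-d(x,y).$$
If $q\geq d(x,y)$, then $r\leq(d(x,y)+q)/2\leq q$. Suppose that $q<d(x,y)$, and put $a=w(x,z)$, $b=w(z,y)$ and $c=w(x,y)>0$. Stability and the triangle inequality for $\rho$ give $c\leq a+b\leq c+(1+2\eps)q$. Therefore $2ab\geq c\min\set{a,b}\geq c\eps r$. From $\psi(c)\leq\psi(a)+\psi(b)=\psi(a+b)-2\eta ab$ we deduce that
$$\eta c\eps r\leq\psi\big(c+(1+2\eps)q\big)-\psi(c)\leq(1+2\eps)\,\psi'\big(c+(1+2\eps)d(x,y)\big)\,q .$$
The constants do not depend on $z$, so \eqref{eq:exposed} holds.
\end{proof}

\section{From diffuse stretchings to real-valued functions}\label{sec:scalar}

Throughout this section $\rho$ is a fixed diffuse $\eps$-stretching of $M$. We want to build a function whose increments nearly match $\rho$ along sufficiently many chains, while staying strictly below $\rho$ at every pair of distinct points. For this purpose we work with the metric
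$$\sigma:=\omega\circ\rho,\qquad\text{where }\ \omega(t)=\frac{t}{1+t}.$$
It is asymptotic to $\rho$ at small scales, and the strict concavity of $\omega$ will leave room to modify extensions of functions.

A function $f:N\longrightarrow\RR$, where $\emptyset\neq N\subset M$, will be called \emph{admissible} if it is $1$-Lipschitz for $\sigma$. By McShane's theorem \cite[Theorem 1.33]{Weaver}, it has an admissible extension to any larger set. For $u,v\in N$ we define
$$w_f(u,v):=(1+2\eps)d(u,v)-\max\set{d(u,v),\abs{f(u)-f(v)}},$$
so that $w\leq w_f\leq2\eps d$. We compute $w_f^*$ using chains in the domain of $f$, and we say that $f$ \emph{settles} a set $A\subset N$ if $w_f^*\leq w$ on $A\times A$. Singletons are always settled, increasing unions of settled sets are settled, and a settled set remains so when $f$ is extended.

Our aim is to settle all of $M$. The first step is to pass from chains to a limit curve with gaps, an object that also plays a central role in \cite{AGPP}.

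\begin{lemma}\label{lm:fragment}
Let $x\neq y\in M$ and $\eta>0$. There are $\Lambda>0$, a compact set $K\subset[0,\Lambda]$ containing $0$ and $\Lambda$, and a map $\gamma:K\longrightarrow M$ with $\gamma(0)=x$ and $\gamma(\Lambda)=y$, such that:
\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $\rho(\gamma(s),\gamma(t))\leq\abs{s-t}$ for all $s,t\in K$.
\item For every $\tau\in(0,1)$ there are $r>0$ and a compact set $K'\subset K$ with $\abs{K\setminus K'}<\tau$ such that $\sigma(\gamma(s),\gamma(t))\geq(1-\tau)\abs{s-t}$ whenever $s,t\in K'$ and $\abs{s-t}\leq r$.
\item Let $\ell$ be the supremum of $\sum_i d(\gamma(s_{i-1}),\gamma(s_i))$ over all $s_0<\ldots<s_n$ in $K$, and let $G$ be the sum of $d(\gamma(a),\gamma(b))$ over all gaps $(a,b)$ of $K$. Then
$$(1+2\eps)\ell-G-\abs{K}\leq w(x,y)+\eta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_0=(x,y)$. Since $\rho$ is diffuse, we can choose inductively a refinement $C_n$ of $C_{n-1}$, with consecutive points distinct, such that $w_{1/n}(C_n)\leq w(C_{n-1})+2^{-n}\eta$. Then
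\begin{equation}\label{eq:cost}
\eps\, d(C_n)\leq w(C_n)\leq w_{1/n}(C_n)\leq w(x,y)+\eta .
\end{equation}
So $\rho(C_n)$ increases to a finite limit $\Lambda$.

To each entry of $C_n$ assign as parameter the limit, as $j\to\infty$, of the $\rho$-length of the part of $C_j$ that leads up to that entry. The parameters of the entries of $C_n$ form a finite set $K_n$, and $\set{0,\Lambda}\subset K_n\subset K_{n+1}$. The map $\gamma$ that sends each parameter to its entry satisfies (a). By completeness it extends to $K:=\overline{\bigcup_nK_n}$, and (a) is preserved. In particular $\ell,G\leq\Lambda$.

To prove (b), embed $(M,\rho)$ isometrically in a Banach space and extend $\gamma$ affinely to the gaps. We get a $1$-Lipschitz curve on $[0,\Lambda]$, whose length is $\Lambda$ because $\rho(C_n)\to\Lambda$. The metric speed of a Lipschitz curve exists almost everywhere and its integral is the length \cite[Theorem 2.7.6]{BBI}. So here the speed equals $1$ almost everywhere. Since $\omega(t)/t\to1$ as $t\to0$, the increasing compact sets
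$$\set{s\in K:\ \sigma(\gamma(s),\gamma(t))\geq(1-\tau)\abs{s-t}\text{ for all $t\in K$ with }\abs{s-t}<1/j}$$
cover almost all of $K$. Take one of them, with $j$ large, as $K'$, and take $r<1/j$.

To prove (c), fix a finite family $\mathcal G$ of gaps of $K$. Each $(a,b)\in\mathcal G$ lies between consecutive points $a_n<b_n$ of $K_n$, and $a_n\to a$, $b_n\to b$. Moreover
$$0\leq b_n-a_n-\rho(\gamma(a_n),\gamma(b_n))\leq\Lambda-\rho(C_n)\longrightarrow0 .$$
Thus, for large $n$, the members of $\mathcal G$ correspond to different steps of $C_n$, all of $d$-length at least $1/n$. On the remaining steps we bound $\rho_{1/n}$ using (a). This gives
$$\limsup_n\rho_{1/n}(C_n)\leq\sum_{(a,b)\in\mathcal G}d(\gamma(a),\gamma(b))+\Lambda-\sum_{(a,b)\in\mathcal G}(b-a).$$
Letting $\mathcal G$ exhaust the gaps, we get $\limsup_n\rho_{1/n}(C_n)\leq G+\abs{K}$. Finally, $d(C_n)\to\ell$ because the sets $K_n$ increase to a dense subset of $K$. Now (c) follows from \eqref{eq:cost}.
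\end{proof}

The next lemma takes care of one pair of points. Where the curve runs outside the closure of the domain of $f$, we cut it into almost isometric pieces, as in \cite{Kirchheim}, and let the extension zigzag on them. On the rest of the curve $f$ can no longer be changed, and there we use the chains that have already been constructed.

\begin{lemma}\label{lm:onepair}
Let $f$ be admissible on $N=N_1\cup\ldots\cup N_k$, and suppose that it settles each $N_j$. Given $x,y\in M$ and $\eta>0$, there are a finite set $E$ containing $x$ and $y$ and an admissible extension $F$ of $f$ to $N\cup E$ such that $w_F^*(x,y)\leq w(x,y)+8\eta$.
\end{lemma}

\begin{proof}
We may assume that $x\neq y$. Let $\Lambda,K,\gamma,\ell,G$ be as in Lemma \ref{lm:fragment}. We divide the proof into three steps.

\vspace{0.3cm}
\emph{Step 1:} An extension with room to spare.
\vspace{0.3cm}

Choose $t_0>0$ such that $\set{s\in K:0<\rho(\gamma(s),N)<t_0}$ has measure less than $\eta$, and consider the compact set
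$$\Gamma=\set{z\in\gamma(K):\rho(z,N)\geq t_0}.$$
Fix $\tau\in(0,1)$ with $\tau\leq\eta$, $\tau\Lambda\leq\eta$ and $2\tau\leq2\omega(t_0)-\omega(2t_0)$. By concavity, $\omega(a)+\omega(b)-\omega(a+b)$ is nondecreasing in each variable. As $\sigma\leq1$, for $p,q\in N$ and $z\in\Gamma$ we get
$$(1-\tau)\big(\sigma(p,z)+\sigma(z,q)\big)\geq\sigma(p,z)+\sigma(z,q)-2\tau\geq\sigma(p,q)\geq f(p)-f(q).$$
Define $g=f$ on $N$ and $g(z)=\inf_{q\in N}\big(f(q)+(1-\tau)\sigma(z,q)\big)$ for $z\in\Gamma$. The last display shows that $g(z)\geq f(p)-(1-\tau)\sigma(p,z)$ for $p\in N$. Hence
\begin{equation}\label{eq:room}
\abs{g(z)-g(u)}\leq(1-\tau)\sigma(z,u)\qquad\text{for }z\in\Gamma,\ u\in N\cup\Gamma .
\end{equation}

\vspace{0.3cm}
\emph{Step 2:} The zigzag.
\vspace{0.3cm}

Take $K'$ and $r$ from Lemma \ref{lm:fragment}(b), and write $K'\cap\gamma^{-1}(\Gamma)$ as a union of compact sets $Q_1,\ldots,Q_m$ of diameter at most $r$. The map $\gamma$ is injective on each $Q_i$. Let $\nu$ be the image under $\gamma$ of Lebesgue measure on $K'$. By inner regularity there are pairwise disjoint compact sets $\Gamma_i\subset\gamma(Q_i)$ with $\nu(\Gamma\setminus\bigcup_i\Gamma_i)<\eta$. Let $\theta>0$ be a lower bound for the $\sigma$-distance between any two of the sets $N,\Gamma_1,\ldots,\Gamma_m$.

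By \eqref{eq:room} and Lemma \ref{lm:fragment}(a), $g\circ\gamma$ is $(1-\tau)$-Lipschitz on $Q_i$. So there is a continuous function $\varphi_i:[0,\Lambda]\longrightarrow\RR$, made of finitely many affine pieces with slopes $\pm(1-\tau)$, such that $\abs{\varphi_i-g\circ\gamma}\leq\tau\theta/2$ on $Q_i$. Put
$$\tilde f=f\ \text{ on }N,\qquad \tilde f=\varphi_i\circ(\gamma|_{Q_i})^{-1}\ \text{ on }\Gamma_i .$$
This function is admissible. Indeed, for two points of the same $\Gamma_i$ this follows from Lemma \ref{lm:fragment}(b). If $u$ and $v$ lie in two different sets among $N,\Gamma_1,\ldots,\Gamma_m$, then \eqref{eq:room} gives $|\tilde f(u)-\tilde f(v)|\leq(1-\tau)\sigma(u,v)+\tau\theta\leq\sigma(u,v)$. Extend $\tilde f$ to an admissible function on $M$.

The affine pieces of $\varphi_i$ express $\Gamma_i$ as a finite union of compact sets, on each of which $|\tilde f(u)-\tilde f(v)|\geq(1-\tau)\rho(u,v)$. We refer to these sets, and to the closures $\overline{N_1},\ldots,\overline{N_k}$, as \emph{cells}. If $E$ is any finite set, $F$ is the restriction of $\tilde f$ to $N\cup E$, and $u,v\in E$ lie in the same cell, then
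\begin{equation}\label{eq:cell}
w_F^*(u,v)\leq(1+2\eps)d(u,v)-(1-\tau)\rho(u,v).
\end{equation}
For a cell contained in some $\Gamma_i$, use the chain $(u,v)$. For the cell $\overline{N_j}$, note that $w_F^*(u,v)\leq2\eps d(u,u')+w(u',v')+2\eps d(v',v)$ for all $u',v'\in N_j$, because $N_j$ is settled. Letting $u'\to u$ and $v'\to v$ gives $w_F^*(u,v)\leq w(u,v)$, which implies \eqref{eq:cell}.

\vspace{0.3cm}
\emph{Step 3:} The chain.
\vspace{0.3cm}

By the choices of $t_0$, $K'$ and the $\Gamma_i$, all points of $K$ outside a set of measure less than $3\eta$ belong to $K'$ and are mapped into a cell. Hence there are finitely many pairwise disjoint compact sets $J_i\subset K'$, each of them mapped into a single cell, whose union $J$ satisfies $\abs{J}\geq\abs{K}-4\eta$. Choose also a finite family $\mathcal G$ of gaps of $K$ with $\sum_{(a,b)\in\mathcal G}d(\gamma(a),\gamma(b))\geq G-\eta$.

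Divide $[0,\Lambda]$ into finitely many closed intervals that are shorter than $r$, than every member of $\mathcal G$, and than the distance between any two of the $J_i$. For each of these intervals, take the convex hull of its intersection with $J$. Let $\mathcal I$ be the family of nondegenerate intervals so obtained. Their total length is at least $\abs{J}$. If $[s,t]\in\mathcal I$, then $\gamma(s)$ and $\gamma(t)$ lie in the same cell and $\rho(\gamma(s),\gamma(t))\geq(1-\tau)(t-s)$.

A member of $\mathcal I$ has its endpoints in $K$ and is too short to contain a member of $\mathcal G$. So the intervals in $\mathcal I\cup\mathcal G$ have disjoint interiors. Let $P\subset K$ consist of their endpoints together with $0$ and $\Lambda$. Let $E=\gamma(P)$, and let $F$ be the restriction of $\tilde f$ to $N\cup E$.

We now add up $w_F^*$ over the pairs of consecutive points of $P$. We use \eqref{eq:cell} for the members of $\mathcal I$, the bound $w_F^*\leq(1+2\eps)d-d$ for the members of $\mathcal G$, and $w_F^*\leq(1+2\eps)d$ for the remaining pairs. This yields
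\begin{align*}
w_F^*(x,y)&\leq(1+2\eps)\ell-(G-\eta)-(1-\tau)^2\abs{J}\\
&\leq(1+2\eps)\ell-G-\abs{K}+5\eta+2\tau\Lambda\leq w(x,y)+8\eta,
\end{align*}
where the last inequality uses Lemma \ref{lm:fragment}(c).
\end{proof}

For countably many pairs it is enough to iterate the lemma. To handle arbitrary $M$ we use an induction on cardinality in which the part already treated is always a \emph{finite} union of settled sets. This device goes back to Davies \cite{Davies}.

\begin{proposition}\label{pr:settle}
There is an admissible function $f:M\longrightarrow\RR$ such that $f(0)=0$ and $w_f^*\leq w$ on $M\times M$.
\end{proposition}

\begin{proof}
We prove the following statement for every infinite cardinal $\kappa$.
\begin{quote}
$(H_\kappa)$ Let $f$ be admissible on a finite union $N$ of sets that it settles, and let $A\subset M$ be nonempty and of cardinality at most $\kappa$. Then there are a set $A'\supset A$ of cardinality at most $\kappa$ and an admissible extension of $f$ to $N\cup A'$ that settles $A'$.
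\end{quote}
The proposition is the case $N=\set{0}$, $f(0)=0$, $A=M$.

Suppose first that $\kappa=\aleph_0$, and write $A=\set{a_n:n\in\NN}$. Adding finitely many points to $N$ produces again a finite union of settled sets, so Lemma \ref{lm:onepair} can be applied repeatedly. We obtain finite sets $E_1\subset E_2\subset\ldots$ with $a_n\in E_n$, and successive admissible extensions $f_n$ of $f$ to $N\cup E_n$, such that $w_{f_{n+1}}^*\leq w+1/n$ on $E_n\times E_n$. The union of the functions $f_n$ settles $A'=\bigcup_nE_n$.

Now let $\kappa$ be uncountable, assume the statement for all smaller infinite cardinals, and write $A=\set{a_\alpha:\alpha<\kappa}$. Put $\kappa_\alpha=\max\set{\operatorname{card}(\alpha),\aleph_0}<\kappa$. We construct increasing sets $A_\alpha\ni a_\alpha$ of cardinality at most $\kappa_\alpha$, and successive admissible extensions $f_\alpha$ of $f$ to $N\cup A_\alpha$, such that $f_\alpha$ settles $A_\alpha$.

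At stage $\alpha$, the set $B=\bigcup_{\xi<\alpha}A_\xi$ has cardinality at most $\kappa_\alpha$. The union of $f$ and the previous $f_\xi$ is admissible on $N\cup B$, and it settles $B$ because the $A_\xi$ increase. So its domain is a finite union of settled sets. Applying $(H_{\kappa_\alpha})$ to this function and the set $B\cup\set{a_\alpha}$ provides $A_\alpha$ and $f_\alpha$. In the end, the union of all the $f_\alpha$ settles $A'=\bigcup_{\alpha<\kappa}A_\alpha$.
\end{proof}

A second application of Lemma \ref{lm:potential} shows that this is the function we were looking for.

\begin{proposition}\label{pr:far}
The function $f$ of Proposition \ref{pr:settle} is not in the closure of $\SNA(M)$.
\end{proposition}

\begin{proof}
Let $\lambda=\lipnorm{f}$. We have $\lambda\leq1+\eps$ because $\sigma\leq\rho$. Also $\lambda>1$, since otherwise $2\eps d=w_f^*\leq w$, which would force $\rho=d$. So we can fix $\eta>0$ such that
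\begin{equation}\label{eq:eta}
2\eta<\lambda-1\qquad\text{and}\qquad\frac{1+2\eps}{\lambda+\eta}\left(1-\frac{2\eta}{\lambda-1}\right)\geq1 .
\end{equation}
Suppose that $\lipnorm{h-f}<\eta$ and $h(m_{x,y})=\lipnorm{h}=:L$ for some $h\in\Lip_0(M)$ and $x\neq y$. Then $f(m_{x,y})>\lambda-2\eta>1$, and thus
$$d(x,y)<f(x)-f(y)\leq\sigma(x,y)<\rho(x,y).$$
Consequently
\begin{equation}\label{eq:strict}
w_f(x,y)=(1+2\eps)d(x,y)-(f(x)-f(y))>w(x,y)\geq w_f^*(x,y).
\end{equation}

Let $g=\frac{1+2\eps}{L}h-f$, so that $g(x)-g(y)=w_f(x,y)$. We claim that $g(u)-g(v)\leq w_f(u,v)$ for all $u\neq v$. With $t=f(m_{u,v})$, this amounts to
$$\max\set{1,\abs{t}}-t\leq\frac{1+2\eps}{L}\big(L-h(m_{u,v})\big).$$
If $t\geq1$, the left-hand side is zero and the right-hand side is nonnegative. If $t<1$, then $\lambda-t>\lambda-1$, and \eqref{eq:eta} gives
$$\frac{1+2\eps}{L}\big(L-h(m_{u,v})\big)\geq\frac{1+2\eps}{\lambda+\eta}(\lambda-t-2\eta)\geq\lambda-t\geq\max\set{1,\abs{t}}-t .$$
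This proves the claim. By Lemma \ref{lm:potential} we have $w_f^*(x,y)=w_f(x,y)$, which contradicts \eqref{eq:strict}.
\end{proof}

\section{Density of strongly norm attaining maps}\label{sec:main}

All the ingredients of the characterisation are now in place.

\begin{theorem}\label{th:main}
Let $M$ be a complete pointed metric space with at least two points. The following are equivalent:
\begin{enumerate}[label={\upshape{(\roman*)}}]
\item\label{m1} $\SNA(M)$ is dense in $\Lip_0(M)$,
\item\label{m2} $\SNA(M,Y)$ is dense in $\Lip_0(M,Y)$ for some Banach space $Y\neq\set{0}$,
\item\label{m3} $\SNA(M,Y)$ is dense in $\Lip_0(M,Y)$ for every Banach space $Y$,
\item\label{m4} the absolutely strongly exposing maps are dense in $\Lip_0(M,Y)$ for every Banach space $Y\neq\set{0}$,
\item\label{m5} for every $\eps>0$ and every metric $\rho\neq d$ with $d\leq\rho\leq(1+\eps)d$, there are $x,y\in M$ with $\rho(x,y)>d(x,y)$ such that
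$$\rho(C)-\rho(x,y)\leq(1+2\eps)\big(d(C)-d(x,y)\big)$$
for every chain $C$ from $x$ to $y$,
\item\label{m6} $M$ has no diffuse stretching.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \ref{m5} says that every stretching has a stable pair. So \ref{m6}$\Rightarrow$\ref{m5} follows from Proposition \ref{pr:stable}, and \ref{m5}$\Rightarrow$\ref{m3} from Proposition \ref{pr:perturb}. The implications \ref{m3}$\Rightarrow$\ref{m1}$\Rightarrow$\ref{m2} are trivial. Also \ref{m4}$\Rightarrow$\ref{m3}, because strongly exposed points of $B_{\lipfree{M}}$ are molecules.

\ref{m2}$\Rightarrow$\ref{m6}: Suppose that $M$ has a diffuse stretching, and let $f$ be given by Proposition \ref{pr:settle}. Fix $e\in S_Y$ and take $T_n\in\SNA(M,Y)$ converging to $f\otimes e$. Choose $y_n^*\in S_{Y^*}$ such that $h_n=y_n^*\circ T_n$ takes the value $\lipnorm{T_n}$ at some molecule. Changing the signs of $y_n^*$ and of the molecule if necessary, we may assume that $y_n^*(e)\geq0$. Then $h_n\in\SNA(M)$, $\lipnorm{h_n-y_n^*(e)f}\to0$ and $\lipnorm{h_n}\to\lipnorm{f}>0$. Hence $y_n^*(e)\to1$ and $h_n\to f$, contrary to Proposition \ref{pr:far}.

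\ref{m6}$\Rightarrow$\ref{m4}: Let $\lipnorm{T}=1$ and $\eps>0$. By Propositions \ref{pr:perturb} and \ref{pr:stable}, there are a map $S$ with $\lipnorm{S-T}\leq3\eps$, a strongly exposed molecule $m$ and $e\in S_Y$ such that $S(m)=\lipnorm{S}e$. Let $p\in\Lip_0(M)$ have norm one and strongly expose $m$, and put $S'=S+\eps\, p\otimes e$. For $\mu\in B_{\lipfree{M}}$ we have
$$\norm{S'(\mu)}\leq\lipnorm{S}+\eps\abs{p(\mu)},$$
with equality at $\mu=m$. Thus $\lipnorm{S'}=\lipnorm{S}+\eps$, and $\norm{S'(\mu_n)}\to\lipnorm{S'}$ forces $\abs{p(\mu_n)}\to1$ for $\mu_n\in B_{\lipfree{M}}$. So $S'$ is absolutely strongly exposing, and $\lipnorm{S'-T}\leq4\eps$.
\end{proof}

Recall that a Banach space has \emph{property A} \cite{Lindenstrauss} if the norm attaining operators from it into every Banach space are dense.

\begin{corollary}\label{cor:consequences}
If $\SNA(M)$ is dense in $\Lip_0(M)$, then:
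\begin{enumerate}[label={\upshape{(\alph*)}}]
\item $\SNA(M,Y)$ is residual in $\Lip_0(M,Y)$ for every Banach space $Y$,
\item $B_{\lipfree{M}}$ is the closed convex hull of its strongly exposed points,
\item the norm of $\Lip_0(M)$ is Fr\'echet differentiable on a dense set,
\item $\lipfree{M}$ has property A.
\end{enumerate}
Conversely, {\upshape(c)} implies that $\SNA(M)$ is dense, and so does {\upshape(d)} when $M$ is separable.
\end{corollary}

\begin{proof}
The absolutely strongly exposing operators form a $G_\delta$ set (see \cite{Bourgain,JMR}), so (a) follows from Theorem \ref{th:main}\ref{m4}. Clearly (a) implies (d). For $Y=\RR$, condition \ref{m4} says that the functionals that strongly expose $B_{\lipfree{M}}$ are dense. This gives (b) by the Hahn-Banach theorem, and it is equivalent to (c) by \v Smulyan's lemma.

Strongly exposing functionals belong to $\SNA(M)$, which proves the converse for (c). For (d), we use the theorem of Jung, Mart\'in and Rueda Zoca \cite{JMR} that the strongly exposing functionals are dense in the dual of any separable Banach space with property A.
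\end{proof}

Condition \ref{m6} is the easiest one to use in concrete spaces. The next corollary disproves density without any need to exhibit a function.

\begin{corollary}\label{cor:paths}
Let $p\leq d$ be a pseudometric on $M$ and let $R>0$. Suppose that, for all $x\neq y$ and $\eta>0$, there is a path from $x$ to $y$ whose lengths for $p$ and for $d$ coincide and are at most
$$d(x,y)+R\big(d(x,y)-p(x,y)\big)+\eta .$$
Then $\SNA(M,Y)$ is not dense in $\Lip_0(M,Y)$ for any $Y\neq\set{0}$.
\end{corollary}

\begin{proof}
Let $\eps=1/R$ and $\rho=\max\set{d,(1+\eps)p}$. Take a path as in the statement, of length $\ell$, and chains $C_n$ given by partitions of it with mesh tending to zero. Then $d(C_n)\to\ell$ and $\rho(C_n)\to(1+\eps)\ell$. Hence $\rho$ is an $\eps$-stretching, and $w_\delta^*(x,y)\leq\eps\ell$ for all $\delta>0$. If $\rho(x,y)>d(x,y)$, then
$$w(x,y)=\eps d(x,y)+(1+\eps)\big(d(x,y)-p(x,y)\big)\geq\eps(\ell-\eta).$$
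As $\eta$ is arbitrary, $\rho$ is diffuse.
\end{proof}

Taking $p=d$ we recover the result of \cite{CCGMR} on length spaces. Taking $p=d/(1+d)$ covers the unit sphere of any Hilbert space of dimension at least two, and in particular the circle from \cite{CGMR}. In the next example, unlike in those, the discrepancy between the metric and its length metric persists at all scales.

\begin{example}\label{ex:heisenberg}
Let $M=\mathbb C\times\RR$ be the Heisenberg group with the left-invariant Kor\'anyi metric, given by $d(0,(z,t))=(\abs{z}^4+t^2)^{1/4}$. Let $p$ be the Euclidean distance between the first coordinates. We use three standard facts. The length of a horizontal path is that of its projection to $\mathbb C$. A planar path from $0$ to $z$ lifts to a horizontal path from $0$ to $(z,t)$, where $t$ is a fixed nonzero multiple of the signed area between the path and its chord. Any two points are joined by a horizontal path of length at most a constant times their distance.

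We check the hypothesis of Corollary \ref{cor:paths} for $x=0$ and $y=(z,t)$, which suffices by invariance. If $\abs{t}\geq\abs{z}^2$, then $d-p\geq(1-2^{-1/4})d$ at this pair, and the third fact applies. If $\abs{t}<\abs{z}^2$, then $d-p\geq t^2/(8\abs{z}^3)$. In this case we lift a sine arch over the segment $[0,z]$ with height a suitable constant multiple of $t/\abs{z}$. Its length is at most $\abs{z}+ct^2/\abs{z}^3$ for an absolute constant $c$. Hence $\SNA(M,Y)$ is not dense for any $Y\neq\set{0}$.
\end{example}

Our last example uses the criterion in both directions. It shows that density may hold in a compact space in which every point lies on a segment.

\begin{example}\label{ex:product}
Let $H\subset\RR$ be nonempty and compact, and let $M=[0,1]\times H$ with the Euclidean metric. Then the conditions of Theorem \ref{th:main} hold if and only if $\abs{H}=0$ and $H$ has no isolated points. We write $x=(x_1,x_2)$ and consider three cases.

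\vspace{0.3cm}
\emph{Case 1:} $\abs{H}>0$. For $x_2\leq y_2$ put $\rho(x,y)=\rho(y,x)=d(x,y)+\abs{H\cap[x_2,y_2]}$. This is a $1$-stretching. Given $\delta>0$, there is a chain $C$ in $M$ that runs monotonically along the straight segment from $x$ to $y$, and each of whose steps is either shorter than $\delta$ or spans exactly a gap of $H$. Then $d(C)=d(x,y)$ and $\rho_\delta(C)=\rho(x,y)$. So $\rho$ is diffuse.

\vspace{0.3cm}
\emph{Case 2:} $H$ has an isolated point $a$. Choose $r\in(0,1)$ such that all other points of $H$ are at distance at least $2r$ from $a$. Let $f(s,a)=\max\set{r-s,0}$, and let $f=0$ on the rest of $M$. Then $\rho(x,y)=\max\set{d(x,y),2\abs{f(x)-f(y)}}$ is a $1$-stretching, and $\rho(x,y)>d(x,y)$ only if $x_2=y_2=a$. For such a pair, a fine subdivision $C$ of the segment satisfies $d(C)=d(x,y)$ and $\rho_\delta(C)\geq\rho(x,y)$. So $\rho$ is diffuse.

\vspace{0.3cm}
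\emph{Case 3:} $\abs{H}=0$ and $H$ has no isolated points. Suppose that $\rho$ is a diffuse $\eps$-stretching. Let $\lambda=\sup\rho/d\in(1,1+\eps]$ and $b=\lambda-1$. Given $x,y\in M$, let $G_\delta$ be the total length of the gaps of $H$ between $x_2$ and $y_2$ that have length at least $\delta$. Any chain $C$ from $x$ to $y$ crosses these gaps with steps of length at least $\delta$. Hence $\rho_\delta(C)\leq\lambda d(C)-bG_\delta$, and therefore
$$w(x,y)\geq w_\delta^*(x,y)\geq(1+2\eps-\lambda)d(x,y)+bG_\delta .$$
Since $\abs{H}=0$, letting $\delta\to0$ gives
\begin{equation}\label{eq:vertical}
\rho(x,y)\leq\lambda d(x,y)-b\abs{x_2-y_2}.
\end{equation}

Fix $\theta>0$ so small that $\lambda':=\lambda\sqrt{1+\theta^2}-b\theta<\lambda$. Let $x\neq y$ have the same height, and take another point of $H$ at a small distance $h$ from $x_2$. Join $x$ to $y$ by a zigzag of $2n$ equal steps between the two heights. Applying \eqref{eq:vertical} to each step, we get
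$$\rho(x,y)\leq\lambda\sqrt{d(x,y)^2+(2nh)^2}-2nhb .$$
We can let $h\to0$ and $2nh\to\theta d(x,y)$, so $\rho(x,y)\leq\lambda'd(x,y)$. For arbitrary $x,y$, passing through $(y_1,x_2)$ now gives $\rho(x,y)\leq\lambda'd(x,y)+\lambda\abs{x_2-y_2}$. Together with \eqref{eq:vertical}, this yields $(\lambda+b)\rho\leq(\lambda^2+b\lambda')d$, which contradicts the definition of $\lambda$.
\end{example}

\section{Remarks and open questions}\label{sec:open}

\begin{remark}
Conditions \ref{m5} and \ref{m6} of Theorem \ref{th:main} range over all stretchings, but for each $\eps$ there is a canonical one to look at. Let $d_\eps$ be the pointwise supremum of $d$ and all diffuse $\eps$-stretchings. It is a metric between $d$ and $(1+\eps)d$. Enlarging $\rho$ decreases $w_\delta^*$, so $d_\eps$ is itself diffuse unless it equals $d$. Thus density holds exactly when $d_\eps=d$ for every $\eps>0$.
\end{remark}

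\begin{remark}
For the $1$-stretching $\rho=2d$ we have $w=d$, while $w_\delta=2d$ on steps of length at least $\delta$. If this stretching is diffuse, then any two points have approximate midpoints, so $M$ is a length space. Proposition \ref{pr:stable} therefore contains a short proof of the theorem of Avil\'es and Mart\'inez-Cervantes \cite{AMC} that every complete metric space which is not a length space has a pair of distinct points satisfying \eqref{eq:exposed}.
\end{remark}

Two questions remain. The only place where we needed separability was the last assertion of Corollary \ref{cor:consequences}.

\begin{question}
Let $M$ be a nonseparable complete metric space such that $\lipfree{M}$ has property A. Is $\SNA(M)$ dense in $\Lip_0(M)$?
\end{question}

Example \ref{ex:product} shows that, already in the plane, the existence of a diffuse stretching depends on how the curves in $M$ are approached by the rest of the space.

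\begin{question}
For compact subsets of a Euclidean space, can condition \ref{m6} of Theorem \ref{th:main} be expressed without reference to auxiliary metrics?
\end{question}

\end{document}
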